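\documentclass[12pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\begin{center}
\Large On the instability of the pure universality class in the structurally disordered XY model with long-range interactions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the influence of weak quenched disorder on the $n$-vector model with interactions decaying as $x^{-d-\sigma}$. The prediction that disorder changes its universality class not only for Ising spins has so far rested on the Harris criterion and on resummed series for the marginal dimension $n_c$. We prove this prediction for XY spins. Using a random-walk representation, we show that the exponents of the infinite disordered system obey $\gamma\ge 2(2-\eta)/d$ and $\nu\ge2/d$, for any $d$ and $\sigma$. For $d=1,2,3$ and small $\epsilon=2\sigma-d$, the rigorously known exponents of the pure $|\varphi|^4$ model violate the first bound. Hence they do not survive random-temperature disorder, however weak. The bounds also hold for weakly site-diluted plane rotators. The Heisenberg case $n=3$ is not covered.
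\end{abstract}

\section{Introduction}

Long-range forces and lattice imperfections can each change the universality class of a magnet. When both are present, one has to decide for which values of the space dimension $d$, the number of spin components $n$ and the decay parameter $\sigma$ the exponents of the regular system persist. In this paper we treat this question without a perturbative expansion in the disorder.

We consider $n$-component spins $\varphi_x$ on a periodic lattice $\Lambda=\mathbb Z^d/L^N\mathbb Z^d$, with the Hamiltonian
\begin{equation}\label{ham}
\mathcal H=\frac14\sum_{x,y}J_{xy}|\varphi_x-\varphi_y|^2+\sum_x\Big[\frac{r+w_x}{2}|\varphi_x|^2+\frac g4|\varphi_x|^4-h\varphi^1_x\Big].
\end{equation}
Here $r$ plays the role of temperature, $g>0$, and the quenched variables $w_x$ are independent centred Gaussians of variance $v$. The couplings $J_{xy}$, $x\neq y$, are the periodization of an even function $J(x)\ge0$ with $a=\sum_xJ(x)<\infty$, and $J_{xx}=0$. The case of main interest is the lattice fractional Laplacian,
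\begin{equation}\label{int}
J(x)=-\big((-\Delta)^{\sigma/2}\big)_{0x}\asymp |x|^{-d-\sigma},\qquad x\ne0,\quad 0<\sigma<2 .
\end{equation}
Then (\ref{ham}) is the lattice form of the effective Hamiltonian of Ref.~\cite{SDH}. We assume throughout that
\begin{equation}\label{weak}
n\in\{1,2\},\qquad 0<v\le 2g .
\end{equation}
The second condition says that the quartic coupling $g-v/2$ of a single replica is non-negative. It is the only restriction on the strength of disorder.

We also consider diluted plane rotators,
\begin{equation}\label{dil}
\mathcal H=-\frac12\sum_{x,y}J_{xy}\,\varphi_x\cdot\varphi_y-h\sum_x\varphi^1_x,\qquad \varphi_x=c_x(\cos\theta_x,\sin\theta_x),
\end{equation}
where the $c_x\in\{0,1\}$ are independent and the temperature is absorbed in $J$. For this model the control parameter $r$ is the concentration of vacancies. We restrict it to an interval $[r_1,r_0]$ with $0<r_1<r_0=\frac18e^{-3(a+1)}$, take $h\le1$, and put $v=r_1(1-r_1)$.

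Our goal is to prove that the XY case $n=2$ lies on the unstable side of the border $n_c(d,\sigma)$ when $\sigma$ is slightly above $d/2$. Section~\ref{review} recalls what is known. In Section~\ref{walks} we describe the disordered model by random walks and obtain two correlation inequalities. Section~\ref{bounds} contains the bounds on the exponents and the proof of instability, and Section~\ref{conclusions} concludes. The longer argument needed for model (\ref{dil}) is given in the Appendix.

\section{Review}\label{review}

For $d/2<\sigma<2-\eta_{SR}$, where $\eta_{SR}$ is the short-range pair correlation exponent, the pure model is expected to have $\sigma$-dependent exponents with $\eta_p=2-\sigma$ \cite{FMN,Sak}. According to the Harris criterion \cite{Harris}, weak disorder is relevant if $\alpha_p=2-d\nu_p>0$. The corresponding random fixed point was found by the renormalization group (RG) in Ref.~\cite{Yamazaki}. Shapoval, Dudka and Holovatch \cite{SDH} solved the equation $\alpha_p=0$ for $n_c$ using three-loop series \cite{BGH}. After resummation they concluded that XY and Heisenberg systems also leave the pure class at $d=2,3$ for moderate $\sigma$. One of the three-loop integrals was later corrected \cite{Add}, and the random Ising fixed point was analysed with the corrected value in Ref.~\cite{SD}. All these treatments of disorder are non-rigorous.

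For the pure model there are theorems. Let $v=0$, $n\ge1$, $d=1,2,3$, let $J$ be given by (\ref{int}), let $L$ be large, and let $\epsilon=2\sigma-d>0$ be small. Slade \cite[Theorem 1.1]{Slade} proved that there is $\bar s\asymp\epsilon$ such that for $g\in[\frac{63}{64}\bar s,\frac{65}{64}\bar s]$ the infinite-volume susceptibility diverges at some $r_c$, and that as $t\downarrow0$
\begin{equation}\label{slade}
C^{-1}t^{-\gamma_-}\le\chi(r_c+t)\le Ct^{-\gamma_+},\qquad \gamma_\pm=1+\frac{n+2}{n+8}\frac{\epsilon}{\sigma}+O(\epsilon^2).
\end{equation}
Under the same hypotheses Lohmann, Slade and Wallace \cite[Theorem 1.1]{LSW} proved for the infinite-volume pair correlation function that
\begin{equation}\label{lsw}
G(x;r_c)\asymp|x|^{\sigma-d},\qquad |x|\to\infty .
\end{equation}

For disordered systems the closest result is the bound $\nu\ge2/d$ of Chayes, Chayes, Fisher and Spencer \cite{CCFS1}. It concerns a length defined through events in finite samples, and the identification of this length with a bulk one has been questioned \cite{PSZ}. For the nearest-neighbour Ising ferromagnet the bound was extended to the length given by the exponential decay of the averaged correlation function \cite{CCFS2}; see also Ref.~\cite{vD}. With interactions (\ref{int}) there is no exponential decay at any temperature, so that length is infinite. These results therefore cannot be confronted with (\ref{slade}) and (\ref{lsw}). Effects of disorder on the nature of a transition have been proved in other settings, notably for first-order transitions \cite{AW} and for pinning models \cite{GT}. We know of no such proof for the long-range XY model.

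We borrow from Ref.~\cite{CCFS1} the idea that a small change of $r$ is hard to distinguish from a fluctuation of the disorder. We apply it to the whole system in a magnetic field, so that no sample has to be cut out. The new ingredient that makes this possible is an upper bound on the sample-to-sample fluctuations of the magnetization.

\section{Random-walk description}\label{walks}

In this section the lattice is finite. Angular brackets denote the thermal average and a bar denotes the average over disorder. We put
\[
M=\sum_{x\in\Lambda}\varphi_x^1,\qquad \Phi=\sum_{x\in B}\varphi^1_x,\qquad m(r,h)=\av{\langle\varphi_0^1\rangle},
\]
where $B$ is a cube of side $\ell$ with $2\le\ell\le L^N/2$. At $h=0$ we define
\[
G(x;r)=\av{\langle\varphi^1_0\varphi^1_x\rangle},\qquad \chi(r)=\sum_xG(x;r),\qquad \chi_\ell(r)=\ell^{-d}\,\av{\langle\Phi^2\rangle}.
\]
Thermal moments grow at most polynomially in $\max_x|w_x|$, which justifies the differentiations of disorder averages below.

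We use the Griffiths--Ginibre inequalities \cite{Ginibre}. For $n=1,2$, rotation-invariant single-spin measures and local fields $h_x\ge0$, the observables $\varphi_x^1$ and $\varphi_x\cdot\varphi_y$ (with $x=y$ allowed) have non-negative means and non-negative mutual covariances. Thus $\langle\varphi_x^1\rangle$ increases with every $h_z$, while $\langle\varphi_x^1\rangle$ and $\langle\varphi_x\cdot\varphi_y\rangle$ decrease with every $w_z$. At $h=0$ one has $\langle\varphi_x^1\varphi_y^1\rangle=\langle\varphi_x\cdot\varphi_y\rangle/n$, so this function also decreases with every $w_z$. This is the only place where $n\le2$ is needed for model (\ref{ham}).

Next we recall the representation of Brydges, Fr\"ohlich and Spencer \cite{BFS}, derived as in Ref.~\cite{BHS}. Let $Y_T$ be the continuous-time walk with jump rates $J_{xy}$. Let $E_x$ be its expectation when started at $x$, and $\tau^T_z$ the time it has spent at $z$ up to time $T$. Write $Z(w)$ and $\langle\cdot\rangle_w$ for the partition function and thermal average of (\ref{ham}) at given $w$. For $\tau\in[0,\infty)^\Lambda$ put
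\begin{equation}\label{Z}
\Z_w(\tau)=\exp\Big\{-\sum_z\big[(r+w_z)\tau_z+g\tau_z^2\big]\Big\}\frac{Z(w+2g\tau)}{Z(w)} .
\end{equation}
Let $F$ be a polynomial in the spins, $D_y=\partial/\partial\varphi_y^1+h$, and $u(x,\tau)=\Z_w(\tau)\langle\varphi_x^1F\rangle_{w+2g\tau}$. Integration by parts in $\varphi_x^1$ gives
\[
\sum_yJ_{xy}[u(y,\tau)-u(x,\tau)]+\frac{\partial u(x,\tau)}{\partial\tau_x}=-\Z_w(\tau)\langle D_xF\rangle_{w+2g\tau}.
\]
The operator on the left generates the Markov process $(Y_T,\tau^T)$. Moreover $u$ vanishes faster than exponentially as $\sum_z\tau_z\to\infty$. Integrating along the process, we obtain
\begin{equation}\label{rw}
\langle\varphi_x^1F\rangle_w=\int_0^\infty dT\;E_x\Big[\Z_w(\tau^T)\,\langle D_{Y_T}F\rangle_{w+2g\tau^T}\Big].
\end{equation}
We denote the total weight of the walks from $x$ to $y$ by
\[
\Gamma_{xy}=\int_0^\infty dT\;E_x\big[\mathbf 1(Y_T=y)\,\Z_w(\tau^T)\big].
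\]
By (\ref{rw}), $\langle\varphi^1_x\rangle=h\sum_y\Gamma_{xy}$, and $\Gamma_{xy}=\langle\varphi_x^1\varphi_y^1\rangle$ at $h=0$.

A walk raises the local temperature by $2g\tau$ and so repels other walks. It also prefers samples that are cold along its path, and after averaging this produces an attraction. The following lemma shows that the repulsion prevails.

\medskip\noindent\textbf{Lemma.} {\it Assume (\ref{weak}) and $h\ge0$. If $f(w)\ge0$ is integrable and non-increasing in each $w_z$, then for every $\tau$}
\begin{equation}\label{rep}
\av{\Z_w(\tau)f(w+2g\tau)}\;\le\;\av{\Z_w(\tau)}\;\,\av{f(w)} .
\end{equation}

\noindent\textit{Proof.} The ratio $R(w)=Z(w+2g\tau)/Z(w)\le1$ is non-decreasing in each $w_z$, because
\[
\frac{\partial\ln R}{\partial w_z}=\frac12\Big[\langle|\varphi_z|^2\rangle_w-\langle|\varphi_z|^2\rangle_{w+2g\tau}\Big]\ge0 .
\]
The factor $\exp(-\sum_zw_z\tau_z)$ in (\ref{Z}) shifts the mean of $w$ to $-v\tau$. With $K=\exp\{-\sum_z[r\tau_z+(g-v/2)\tau_z^2]\}$, the left-hand side of (\ref{rep}) therefore equals
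\[
K\,\av{R(w-v\tau)\,f\big(w+(2g-v)\tau\big)}\le K\,\av{R(w-v\tau)\,f(w)}\le K\,\av{R(w-v\tau)}\;\,\av{f(w)} .
\]
The first step uses $v\le2g$. The second uses the fact that an increasing and a decreasing function of independent variables are negatively correlated \cite{TEH}. Finally, $K\av{R(w-v\tau)}=\av{\Z_w(\tau)}$. \hfill$\square$

\medskip
We apply the lemma twice. First let $h>0$ and take $F=M$ in (\ref{rw}), so that $D_yF=1+hM$. With $f=\langle M\rangle_w$ and $\sum_y\av{\Gamma_{xy}}=m/h$ we get
\[
\av{\langle\varphi_x^1M\rangle}\le\frac mh\big(1+h|\Lambda|m\big).
\]
Summation over $x$ gives
\begin{equation}\label{var}
\av{\langle M^2\rangle}-\av{\langle M\rangle}^{\,2}\le|\Lambda|\,\frac mh .
\end{equation}
The left-hand side contains both the thermal and the sample-to-sample fluctuations.

Next let $h=0$ and take $F=\Phi^3$, so that $D_yF=3\Phi^2$ for $y\in B$ and $D_yF=0$ otherwise. With $f=\langle\Phi^2\rangle_w$, summation over $x\in B$ gives
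\begin{equation}\label{leb}
\av{\langle\Phi^4\rangle}\le3\,\av{\langle\Phi^2\rangle}^{\,2}.
\end{equation}
This is a Lebowitz inequality for the averaged measure. It is stronger than the average of the usual one, which has $\av{\langle\Phi^2\rangle^2}$ on the right. In the Appendix we prove (\ref{var}) and (\ref{leb}) for the diluted model (\ref{dil}).

\section{Critical exponents and the stability border}\label{bounds}

We first turn (\ref{var}) and (\ref{leb}) into inequalities that do not involve the size of the lattice.

\medskip\noindent\textbf{Theorem 1.} {\it For models (\ref{ham}) and (\ref{dil}), in the parameter ranges given in the Introduction and on every finite lattice,
\begin{equation}\label{pde}
\frac{\partial m}{\partial h}+v\Big(\frac{\partial m}{\partial r}\Big)^2\le\frac mh\qquad (h>0),
\end{equation}
and}
\begin{equation}\label{main}
\chi(r+t)\ge\frac18\,\chi_\ell(r)\qquad\text{for}\quad 0\le t\le\tfrac12\sqrt v\;\ell^{-d/2}.
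\end{equation}

\noindent\textit{Proof.} The left-hand side of (\ref{var}) equals $|\Lambda|\,\partial_hm+\mathrm{Var}\langle M\rangle$, where Var refers to the disorder. For model (\ref{ham}), Gaussian integration by parts gives
\[
|\Lambda|\,\partial_rm=v^{-1}\,\av{\langle M\rangle\textstyle\sum_xw_x}.
\]
By the Cauchy--Schwarz inequality, $\mathrm{Var}\langle M\rangle\ge v|\Lambda|(\partial_rm)^2$. For model (\ref{dil}), differentiation of the Bernoulli weights gives
\[
|\Lambda|\,\partial_rm=-[r(1-r)]^{-1}\,\av{\langle M\rangle\textstyle\sum_x(c_x-1+r)},
\]
and the same bound follows since $r(1-r)\ge v$. This proves (\ref{pde}).

Both terms on the left of (\ref{pde}) are non-negative. Keeping the first, we find that $m/h$ decreases with $h$, so $m\le h\chi$. Keeping the second, we find $|\partial_r\sqrt{hm}|\le1/(2\sqrt v)$. Hence for $t\ge0$
\begin{equation}\label{lip}
\sqrt{h\,m(r,h)}\le h\sqrt{\chi(r+t)}+\frac{t}{2\sqrt v}.
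\end{equation}

To bound $m$ from below we switch off the field outside $B$, in the spirit of the Buckingham--Gunton inequality \cite{BG}. In each sample, with $\langle\cdot\rangle_0$ the average at zero field,
\[
\langle\Phi\rangle\ge\frac{\langle\Phi\sinh h\Phi\rangle_0}{\langle\cosh h\Phi\rangle_0}\ge\langle\Phi\tanh h\Phi\rangle_0\ge h\langle\Phi^2\rangle_0-\frac{h^3}{3}\langle\Phi^4\rangle_0 .
\]
The middle step holds because $\Phi\tanh h\Phi$ and $\cosh h\Phi$ both increase with $|\Phi|$. Put $Q=\ell^d\chi_\ell(r)$. Averaging and using (\ref{leb}), we get $\ell^d\,m\ge hQ-h^3Q^2$.

Now choose $h^2=1/(2Q)$, so that $\ell^dhm\ge1/4$. For model (\ref{dil}) this choice satisfies $h\le1$, since $Q\ge\ell^d(1-r)/2\ge1/2$. Multiplying (\ref{lip}) by $\ell^{d/2}$ gives
\[
\frac12\le\sqrt{\frac{\chi(r+t)}{2\chi_\ell(r)}}+\frac{t\,\ell^{d/2}}{2\sqrt v}.
\]
In the stated range of $t$ the last term is at most $1/4$, which proves (\ref{main}). \hfill$\square$

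\medskip
We now pass to the infinite lattice. There $G$, $\chi$, $\chi_\ell$ and $m$ denote lower limits as $N\to\infty$, so no convergence has to be assumed. Inequalities (\ref{main}) and (\ref{lip}) persist. For fixed $q>0$ ($q<\sigma$ in the long-range case) we define the correlation length of order $q$ by
\[
\xi^q=\limsup_{N\to\infty}\;\chi^{-1}\sum_{x\in\Lambda}|x|^qG(x;r),
\]
where $|x|$ is the distance on the torus and the right-hand side contains the finite-lattice quantities. The spontaneous magnetization is $m^*(r)=\lim_{h\downarrow0}m(r,h)$. The exponents at a critical point $r_c$, which for model (\ref{dil}) is taken in $(r_1,r_0)$, are defined by
\begin{gather*}
\chi(r_c+t)=t^{-\gamma+o(1)},\qquad \xi(r_c+t)=t^{-\nu+o(1)},\qquad m^*(r_c-t)=t^{\beta+o(1)},\\
G(x;r_c)=|x|^{2-d-\eta+o(1)}.
\end{gather*}
We shall also use the elementary bound, valid on every finite lattice,
\begin{equation}\label{box}
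\chi_\ell=\sum_xG(x)\prod_{i=1}^d\Big(1-\frac{|x_i|}{\ell}\Big)_+\ge\frac34\sum_{|x|\le\ell/4d}G(x).
\end{equation}

\medskip\noindent\textbf{Theorem 2.} {\it For models (\ref{ham}) and (\ref{dil}), suppose that $\gamma$ exists and $0<\gamma<\infty$. Then each of the bounds
\begin{equation}\label{exp}
\gamma\ge\frac{2(2-\eta)}{d},\qquad \nu\ge\frac2d,\qquad 2\beta+\gamma\ge2
\end{equation}
holds whenever the other exponent in it exists.}

\medskip\noindent\textit{Proof.} By (\ref{box}), $\chi_\ell(r_c)\ge\ell^{2-\eta-o(1)}$. Taking $r=r_c$ and $t=\frac12\sqrt v\,\ell^{-d/2}$ in (\ref{main}) gives the first bound.

Suppose that $\nu<2/d$, and choose $\nu'>0$ with $\nu<\nu'<2/d$. Let $r=r_c+s$ and $\ell=\lceil s^{-\nu'}\rceil$, so that $\xi/\ell\to0$ as $s\to0$. Markov's inequality and (\ref{box}) give $\chi_\ell(r)\ge\chi(r)/2$ for small $s$. By (\ref{main}),
\[
\chi(r_c+s+t)\ge\tfrac1{16}\chi(r_c+s)\qquad\text{with}\quad t\asymp s^{\nu'd/2}\gg s .
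\]
This requires $\gamma\nu'd/2\ge\gamma$, a contradiction.

Finally, apply (\ref{lip}) between $r_c-t$ and $r_c+t$, with $h=t/\sqrt{v\chi(r_c+t)}$. Since $m^*\le m$, we obtain $m^*(r_c-t)\le4t\sqrt{\chi(r_c+t)/v}$, which is the third bound. \hfill$\square$

\medskip
No scaling relation was used. The third bound resembles Newman's inequalities for percolation \cite{Newman}. If one does use the scaling relations, each bound in (\ref{exp}) reads $\alpha\le0$. Theorem 2 thus proves, for $n=1,2$ and every $\sigma$, the direction of the Harris criterion that underlies the new universality class: pure exponents with $\nu_p<2/d$ cannot be those of the disordered model. Near $\sigma=d/2$ the pure exponents are known rigorously, and we reach our main result.

\medskip\noindent\textbf{Theorem 3.} {\it Let $n=1$ or $2$ and $d=1,2$ or $3$. Let $J$, $L$ and $g$ be as in (\ref{slade}), with $\epsilon$ small enough. For every $v\in(0,2g]$, model (\ref{ham}) has no point $r_c$ at which both pure laws (\ref{slade}) and (\ref{lsw}) hold. More precisely, if $G(x;r_c)\ge c|x|^{\sigma-d}$ for large $|x|$, with $c>0$, then for some $c'>0$ and all small $t/\sqrt v$}
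\begin{equation}\label{chi}
\chi(r_c+t)\ge c'\,v^{\sigma/d}\,t^{-2\sigma/d},\qquad\text{whereas}\qquad\frac{2\sigma}{d}-\gamma_+=\frac{4-n}{n+8}\,\frac{\epsilon}{d}+O(\epsilon^2)>0 .
\end{equation}

\noindent\textit{Proof.} By (\ref{box}), the hypothesis gives $\chi_\ell(r_c)\ge c_1\ell^\sigma$ for large $\ell$. Inserting $\ell=\lfloor(v/4t^2)^{1/d}\rfloor$ in (\ref{main}) yields the lower bound on $\chi$. Since $2\sigma/d=1+\epsilon/d$ and $\epsilon/\sigma=2\epsilon/d+O(\epsilon^2)$, the formula for the difference follows from (\ref{slade}). The lower bound then contradicts the upper bound in (\ref{slade}) as $t\to0$. \hfill$\square$

\medskip
The factor $4-n$ in (\ref{chi}) is the one that gives $n_c=4+O(\epsilon)$ in the RG. For the XY model with $\eta=2-\sigma$, arbitrarily weak disorder raises $\gamma$ from $1+\frac45\epsilon/d+O(\epsilon^2)$ to at least $1+\epsilon/d$.

Inequality (\ref{chi}) also locates the crossover. Suppose that the amplitudes in the two pure laws are kept fixed as $v\to0$. Then the laws become incompatible once $t$ falls below a constant times $v^{1/\alpha_+}$, where $\alpha_+=2-d\gamma_+/\sigma$. This is the scale predicted by Harris.

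Field theory predicts that $\eta=2-\sigma$ also in the disordered model \cite{SD}, so that it is $\gamma$ which changes. In one dimension we can prove this change without any hypothesis on $G$.

\medskip\noindent\textbf{Theorem 4.} {\it Consider model (\ref{ham}) with (\ref{int}), (\ref{weak}), $d=1$ and $\sigma<1$. If $r_c=\inf\{r:\chi(r)<\infty\}$ is finite, then $\chi(r_c+t)\ge c\,(v/t^2)^\sigma$ for small $t$. In particular $\gamma\ge2\sigma$.}

\medskip\noindent\textit{Proof.} Work on a finite lattice at $h=0$, where $\langle\varphi_0^1M\rangle=\sum_y\Gamma_{0y}$. By (\ref{Z}),
\[
\Z_w(\tau+\tau')=\Z_w(\tau)\,\Z_{w+2g\tau}(\tau').
\]
Split each walk that leaves $S=[-k,k]$ at its first jump from some $x\in S$ to some $y\notin S$. Apply the lemma with $f=\langle\varphi_y^1M\rangle_w$, and then drop the constraint that the first part stays in $S$. This gives an averaged version of Simon's inequality \cite{Simon},
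\[
\chi\le\sum_{x\in S}G(x)+\chi\sum_{x\in S,\,y\notin S}G(x)J_{xy}.
\]
Here $\sum_{y\notin S}J_{xy}\le C(k-|x|+1)^{-\sigma}$. As in Ref.~\cite{BB}, we average over $k=\ell+1,\dots,2\ell$. Since $\sigma<1$, the quantity $\Sigma=\sum_{|x|\le2\ell}G(x)$ satisfies
\[
\Sigma^{-1}\le\chi^{-1}+C'\ell^{-\sigma}.
\]
At $r=r_c-t$ the term $\chi^{-1}$ vanishes as $N\to\infty$. By (\ref{box}), $\chi_{8\ell}(r_c-t)\ge3\ell^\sigma/(4C')$. Now apply (\ref{main}) to the cube of side $8\ell\asymp v/t^2$, with temperature shift $2t$. \hfill$\square$

\section{Conclusions}\label{conclusions}

We asked whether the loss of the pure long-range universality class, predicted in Ref.~\cite{SDH} for systems other than the Ising one, can be established without the Harris criterion and without resummation. For XY spins it can. At $d=1,2,3$ and $\sigma$ slightly above $d/2$, arbitrarily weak random-temperature disorder changes at least one of the exponents $\gamma$ and $\eta$. At $d=1$ it changes $\gamma$.

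The bounds (\ref{exp}) hold for all $\sigma$ and also for weak site dilution. Further progress on the unstable region for $n\le2$ therefore needs information on the pure model only. For example, the corrected three-loop estimates for $n=2$, $d=3$ are $\nu_p=0.6609(6)$ at $\sigma=1.6$ and $\nu_p=0.6590(26)$ at $\sigma=1.7$ \cite{Add}. These values are not rigorous, but both lie below $2/3$ and so are excluded for the disordered model.

Several questions remain open. We have not constructed the random fixed point, improved the numerical value of $n_c$, or proved stability for $n>n_c$. For rotators of fixed length the exponents refer to a variation of the concentration, and we have no analogue of (\ref{slade}) to compare them with. Finally, the argument does not reach $n=3$, because the monotonicity in $w$ used in Section~\ref{walks} is not available for Heisenberg spins.

\section*{Appendix}

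Here we prove (\ref{var}) and (\ref{leb}) for model (\ref{dil}). The site-by-site comparison is related to enhancement arguments in percolation \cite{AG} and to the treatment of the diluted XY model in Ref.~\cite{DG}.

Allow arbitrary spin lengths $s_x\in[0,1]$, and let $Z(s)$ and $\langle\cdot\rangle_s$ refer to the normalized integral over the angles. A sample corresponds to $s=c$. Put $b=a+1$. The derivative
\[
\frac{\partial\ln Z}{\partial s_z}=\langle A_z\rangle_s,\qquad A_z=\sum_yJ_{zy}s_y\cos(\theta_z-\theta_y)+h\cos\theta_z,
\]
lies in $[0,b]$. By Ginibre's inequalities it is non-decreasing in all the lengths.

\medskip\noindent\textit{Walk expansion.} For a smooth function $U$ of one spin, the divergence theorem on a disc gives
\[
\int\frac{d\theta}{2\pi}\,\varphi^1U\Big|_{|\varphi|=s}=\int_0^{s^2/2}d\tau\int\frac{d\theta}{2\pi}\,\frac{\partial U}{\partial\varphi^1}\Big|_{|\varphi|^2=s^2-2\tau}.
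\]
Apply this to $U=Fe^{-\mathcal H}$ and iterate \cite{BFS}. The result is
\begin{equation}\label{rw2}
\langle\varphi_x^1F\rangle_c=\sum_y\sum_{\omega:x\to y}J_\omega\int_{[0,1/2]^V}\prod_{z\in V}\frac{c_z\,\tau_z^{k_z-1}d\tau_z}{(k_z-1)!}\;\frac{Z(s^\tau)}{Z(c)}\,\langle D_yF\rangle_{s^\tau}.
\end{equation}
Here $J_\omega$ is the product of the couplings along the discrete walk $\omega$, $V$ is the set of visited sites, and $k_z$ is the number of visits to $z$. The lengths are $s^\tau_z=\sqrt{1-2\tau_z}$ on $V$ and $s^\tau_z=c_z$ off $V$. The remainder after $k$ iterations is $O\big((a|\Lambda|)^k/k!\big)$, so the expansion converges.

Let $f(s)=\langle P\rangle_s$, where either $P=M$, or $h=0$ and $P=\frac12|\sum_{x\in B}\varphi_x|^2$. In the second case $f=\langle\Phi^2\rangle_s$. In both cases $f$ is non-negative and non-decreasing in the lengths. We show that, for each $\omega$, the averaged integral in (\ref{rw2}) with $f(s^\tau)$ as its last factor is at most $\av{f(c)}$ times the averaged integral without that factor. The derivation of (\ref{var}) and (\ref{leb}) then goes through unchanged.

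\medskip\noindent\textit{Sites off the walk.} Fix $c=1$ on $V$. By the monotonicity of $\langle A_z\rangle_s$, the ratio $Z(s^\tau)/Z(c)$ is non-increasing in the remaining $c_z$. Let $W(\tau)$ and $\tilde f(s^\tau_V)$ be the averages of this ratio and of $f(s^\tau)$ over those $c_z$. By Ref.~\cite{TEH}, the average of their product is at most $W\tilde f$. It remains to prove
\begin{equation}\label{goal}
\int\tilde f\,d\pi\le\av{f(c)},\qquad\text{where}\quad d\pi\propto W(\tau)\prod_{z\in V}\tau_z^{k_z-1}d\tau_z
\end{equation}
is a probability measure.

\medskip\noindent\textit{Sites on the walk.} Changing one $\tau_z$ changes $W$ by a factor of at most $e^b$. Given the other times, the event $\tau_z\ge3/8$, that is $s_z^\tau\le1/2$, therefore has $\pi$-probability at least
\[
e^{-b}\big[1-(3/4)^{k_z}\big]\ge\kappa:=e^{-b}/4 .
\]
Revealing the sites one at a time, we can couple the lengths on $V$ to larger, independent lengths that equal $1/2$ with probability $\kappa$ and $1$ otherwise. This replacement can only increase the left-hand side of (\ref{goal}).

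Now regard $f$ as a function of one length $s=s_z$, with all the others fixed. Using a second, primed copy of the angles,
\[
Z^2\,\frac{df}{ds}=Z^2\langle\partial_sP\rangle+\frac12\iint(P-P')(A_z-A_z')\,e^{-\mathcal H-\mathcal H'} .
\]
Both $P$ and $-\mathcal H$ are polynomials with non-negative coefficients in the lengths and in $\cos\theta_x$, $\cos(\theta_x-\theta_y)$. Ginibre's positivity property \cite{Ginibre} states that the integral of any product of factors $C\pm C'$, with $C$ such a cosine, is non-negative. Expanding the exponentials, we see that the right-hand side is a power series in $s$ with non-negative coefficients. Hence $Z^2\,df/ds$ is non-decreasing in $s$.

Since $Z$ varies by a factor of at most $e^b$, the slope of $f$ at $s$ is at most $e^{2b}$ times its slope at $s+1/2$. It follows that
\[
f(1)-f(0)\le2e^{2b}\,[f(1)-f(1/2)] .
\]
For $r\le\kappa/(2e^{2b})=r_0$ this implies
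\[
\kappa f(1/2)+(1-\kappa)f(1)\le rf(0)+(1-r)f(1).
\]
The last inequality is linear in $f$ and holds for all values of the other lengths. We may therefore replace the independent lengths on $V$ by the occupation numbers $c_z$, one site at a time, without decreasing the average. This proves (\ref{goal}).

\end{document}
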